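\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{fac}{Fact}
\newtheorem{rem}{Remark}

\numberwithin{equation}{section}

\newcommand{\p}{\mathscr P}
\newcommand{\Q}{\mathscr Q}
\newcommand{\R}{\mathscr R}
\newcommand{\F}{\mathfrak F}
\newcommand{\G}{\mathfrak G}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\htop}{\mathbf h_{\mathsf{top}}}
\newcommand{\diam}{\mathsf{diam}}
\newcommand{\dist}{\mathsf{dist}}

\title{A short proof that positive entropy implies chaos DC2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive Downarowicz's theorem named in the title from the basic rules of conditional entropy and one second moment estimate. The scrambled set obtained is a Cantor set and the scrambling is uniform.
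\end{abstract}

\maketitle

\section{Introduction}

Chaos in the sense of Li and Yorke \cite{LY} requires uncountably many orbits, any two of which keep approaching each other and moving apart. Blanchard, Glasner, Kolyada and Maass \cite{BGKM} showed that it is present in every topological dynamical system $(X,T)$ of positive entropy. (Here $X$ is a compact metric space and $T:X\to X$ is continuous, not necessarily injective or surjective.) Distributional chaos, which goes back to Schweizer and Sm\'ital \cite{SS}, also takes into account how often the two events occur. Its strongest form, DC1, does not follow from positive entropy \cite{P}. Sm\'ital conjectured that the next one, DC2, does \cite{S}, and this was proved by Downarowicz \cite{D2}. His argument uses the Pinsker factor, a conditional Shannon--McMillan Theorem, several successive disintegrations of a measure, and a count of Hamming balls. A measure-theoretic strengthening appears in \cite{DL}.

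The simplest earlier proof known to us is due to Huang, Li and Ye \cite{HLY}. They pass to the natural extension and take the ``excellent partition'' of \cite{BHR}, whose tail is the Pinsker sigma-algebra. They disintegrate the measure over this sigma-algebra, invoke the theorems that the fiber measures are nonatomic and that the relatively independent joining is ergodic, and conclude by Mycielski's theorem. The more recent results on chaos along prescribed sequences of times in \cite{LXX} and \cite{L} also rely on relative products over a Pinsker factor and on Mycielski's theorem.

We give a shorter proof, with fewer prerequisites, of the full result of \cite{D2}.

\begin{theorem}\label{main}
If $\htop(T)>0$, then $X$ contains a DC2-scrambled Cantor set. In particular, it contains an uncountable DC2-scrambled set.
\end{theorem}

As in \cite{D2}, the scrambling is uniform: the numbers $t_0$ and $\delta$ in the following definition will be the same for all pairs.

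\begin{definition}\label{dc2}
For $x,y\in X$ and $t>0$ let
$$
\Phi_n(t)=\tfrac1n\#\{i\in[0,n-1]:\dist(T^ix,T^iy)<t\}.
$$
The pair $x,y$ is \emph{DC2-scrambled} if $\limsup_n\Phi_n(t)=1$ for every $t>0$, while $\liminf_n\Phi_n(t_0)\le1-\delta$ for some $t_0,\delta>0$. A set is \emph{DC2-scrambled} if all pairs of its distinct points are.
\end{definition}

Following an observation made in \cite{D2}, we work with the averaged distances
$$
d_n(x,y)=\frac1n\sum_{i=0}^{n-1}\dist(T^ix,T^iy).
$$
Each $d_n$ is a metric, continuous on $X\times X$. We need a Cantor set whose distinct points satisfy $\liminf_n d_n=0$ and $\limsup_n d_n\ge\eta$, for a fixed $\eta>0$.

The idea is the following. Positive entropy gives a strictly decreasing sequence of sigma-algebras $\G_n=T^{-n}\G$, where $\G_n$ describes the orbit after time $n$ with ever better precision. This is the only use of entropy. Since the decrease is strict, there is a nonzero function $g$ whose iterates $g\circ T^i$ are reverse martingale differences. Their orthogonality shows that, within a fixed set of positive measure, every $d_n$-ball of radius $2\eta$ has conditional measure $O(1/n)$ given $\G_n$. So among points with a common future there is room for many that are mutually far apart in $d_n$, and we pick them one by one. The Pinsker factor, disintegration, joinings, the Shannon--McMillan Theorem, Mycielski's theorem and the natural extension are not needed. From ergodic theory we quote only the Birkhoff Ergodic Theorem and Facts \ref{vp} and \ref{ent} below.

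Several ingredients are borrowed. The sigma-algebra $\G$ comes from the easy part of the Rokhlin--Sinai construction \cite{RS}, which was applied to asymptotic pairs in \cite[Lemma 4]{BHR} and to DC2 in \cite{HLY}. We prove the part we use, and we never have to identify the tail $\bigcap_n\G_n$. Martingale differences attached to such a sigma-algebra are a classical device (see e.g.\ \cite{Go}). The binary tree of sets, built by discarding balls around earlier choices, is taken from \cite{D2}. Our ``linked'' sets are modeled on the description of entropy pairs in \cite{Gl}, and they play the role that independence plays in Kerr and Li's proof of Li--Yorke chaos \cite{KL}. What we have not found elsewhere is Lemma \ref{ball} and its use, in Lemma \ref{step}, in place of the theory of the Pinsker factor.

\medskip
We rescale the metric so that $\diam(X)\le1$. A \emph{partition} is a finite Borel partition of all of $X$, and $\p\preccurlyeq\Q$ means that $\Q$ refines $\p$. All sigma-algebras consist of Borel sets. For an interval $I$ of nonnegative integers we write
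$$
\p^I=\bigvee_{i\in I}T^{-i}\p,\qquad \p^+=\p^{[1,\infty)},
$$
where an infinite join means the generated sigma-algebra and an empty join is trivial. Given a measure $\mu$, we write $\mu(A|\F)$ for the conditional expectation $\Ex(\one_A|\F)$. Relations involving conditional expectations are meant almost everywhere.

\section{Some tools}

\subsection{Textbook facts}

The first fact is a consequence of the variational principle \cite[Corollary 8.6.1]{W}.

\begin{fac}\label{vp}
If $\htop(T)>0$, then there are an ergodic $T$-invariant Borel probability measure $\mu$ and a partition $\p$ with $h_\mu(T,\p)>0$.
\end{fac}

We fix such a measure $\mu$ for the rest of the paper and write $H$ for $H_\mu$. The following rules do not require invertibility of $T$; see \cite[Chapters 1 and 2]{D1}.

\begin{fac}\label{ent}
Let $\p,\Q$ be partitions and let $\F$ be a sigma-algebra.
\begin{itemize}
\item[(a)] $H(\p\vee\Q|\F)=H(\p|\F)+H(\Q|\p\vee\F)$ and $H(T^{-1}\p|T^{-1}\F)=H(\p|\F)$.
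\item[(b)] $H(\p|\F)$ does not increase when $\F$ is enlarged. If an increasing sequence of sigma-algebras $\F_k$ generates $\F$, then $H(\p|\F_k)\to H(\p|\F)$.
\item[(c)] If $\mu(P|\F)=\one_P$ for every $P\in\p$, then $H(\p|\F)=0$.
\item[(d)] $h_\mu(T,\p)=\lim_n\frac1nH(\p^{[0,n-1]})=H(\p|\p^+)$.
\end{itemize}
\end{fac}

It follows that for $\p\preccurlyeq\R$ and $\F\subset\F'$,
\begin{equation}\label{loss}
H(\p|\F)-H(\p|\F')\le H(\R|\F)-H(\R|\F').
\end{equation}
Indeed, by (a) the right side minus the left side equals $H(\R|\p\vee\F)-H(\R|\p\vee\F')$, which is nonnegative by (b).

\subsection{A subinvariant sigma-algebra}

The next lemma is a form of Pinsker's formula. It says that finer observations are of little help in predicting $\p$ if they begin late enough.

\begin{lemma}\label{delay}
Let $\p\preccurlyeq\R\preccurlyeq\Q$ be partitions and let $\varepsilon>0$. Then there is an integer $a\ge0$ such that
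$$
H\bigl(\p\,|\,(\R\vee T^{-a}\Q)^+\bigr)>H(\p|\R^+)-\varepsilon.
$$
\end{lemma}

\begin{proof}
Put $\F_a=(\R\vee T^{-a}\Q)^+=\R^{[1,a]}\vee\Q^{[a+1,\infty)}$. By Fact \ref{ent}(a), with $a=n-1-i$,
$$
H(\R^{[0,n-1]}|\Q^{[n,\infty)})=\sum_{i=0}^{n-1}H(T^{-i}\R\,|\,\R^{[i+1,n-1]}\vee\Q^{[n,\infty)})=\sum_{a=0}^{n-1}H(\R|\F_a).
$$
The same computation for $\Q$ in place of $\R$ gives $H(\Q^{[0,n-1]}|\Q^{[n,\infty)})=nH(\Q|\Q^+)$. Now apply \eqref{loss} to $\R^{[0,n-1]}\preccurlyeq\Q^{[0,n-1]}$, with $\F$ trivial and $\F'=\Q^{[n,\infty)}$, and divide by $n$:
$$
\frac1nH(\R^{[0,n-1]})-\frac1n\sum_{a=0}^{n-1}H(\R|\F_a)\le\frac1nH(\Q^{[0,n-1]})-H(\Q|\Q^+).
$$
By Fact \ref{ent}(d), the right side tends to $0$ and the first term on the left tends to $H(\R|\R^+)$. Hence $H(\R|\R^+)-H(\R|\F_a)<\varepsilon$ for some $a$. Since $\R^+\subset\F_a$, another application of \eqref{loss} gives $H(\p|\R^+)-H(\p|\F_a)<\varepsilon$.
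\end{proof}

\begin{lemma}\label{future}
There is a sigma-algebra $\G$ with $T^{-1}\G\subset\G$ such that:
\begin{itemize}
\item[(i)] for every $\varepsilon>0$ there are a partition $\Q$ into sets of diameter at most $\varepsilon$ and an integer $a\ge0$ with $T^{-a}\Q\subset\G$;
\item[(ii)] there is a $\G$-measurable function $g:X\to[-1,1]$, nonzero in $L^2(\mu)$, with $\Ex(g|T^{-1}\G)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a partition $\p$ with $h=H(\p|\p^+)>0$ and put $\R_0=\p$. Suppose that $\R_{k-1}\succcurlyeq\p$ satisfies $H(\p|\R_{k-1}^+)>h/2$. Choose a partition $\Q_k\succcurlyeq\R_{k-1}$ into sets of diameter at most $1/k$. By Lemma \ref{delay}, there is $a_k$ such that $\R_k=\R_{k-1}\vee T^{-a_k}\Q_k$ again satisfies $H(\p|\R_k^+)>h/2$.

Let $\G=\bigvee_k\R_k^{[0,\infty)}$. Then (i) holds. The sigma-algebra $T^{-1}\G$ is generated by the increasing sequence $\R_k^+$, so it is contained in $\G$, and $H(\p|T^{-1}\G)\ge h/2$ by Fact~\ref{ent}(b). By Fact~\ref{ent}(c), the function $g=\one_P-\mu(P|T^{-1}\G)$ is nonzero for some $P\in\p$. As $P\in\G$, this function satisfies (ii).
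\end{proof}

\section{The main proof}

We fix $\G$ and $g$ from Lemma \ref{future} and put $\G_n=T^{-n}\G$, so that $\G_0\supset\G_1\supset\cdots$.

\subsection{Measuring balls}\label{balls}

Lipschitz functions are dense in $L^2(\mu)$, so one of them, say $f$, is not orthogonal to $g$. Multiplying $f$ by a constant we arrange that
$$
|f|\le1,\qquad|f(x)-f(y)|\le\dist(x,y),\qquad\int fg\,d\mu>0.
$$
Denote the last integral by $4\eta$. By the Ergodic Theorem, the measure of the set
$$
A=\Bigl\{x\in X:\ \frac1n\sum_{i=0}^{n-1}f(T^ix)g(T^ix)\ge3\eta\ \text{ for all }n\ge N\Bigr\}
$$
tends to $1$ as $N\to\infty$. We fix $N$ for which $\mu(A)>0$, and we write
$$
B_n(y)=\{x\in X:d_n(x,y)\le2\eta\}.
$$

\begin{lemma}\label{ball}
For every $y\in X$ and $n\ge N$,
$$
\mu(A\cap B_n(y)\,|\,\G_n)\le\frac1{\eta^2n}.
$$
\end{lemma}

\begin{proof}
Put $g_i=g\circ T^i$ and consider the following combination of these functions, with constant coefficients:
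$$
S=\frac1n\sum_{i=0}^{n-1}f(T^iy)\,g_i.
$$
The value $S(x)$ differs from the average in the definition of $A$ by at most $d_n(x,y)$. Hence $S\ge\eta$ on $A\cap B_n(y)$.

Each $g_i$ is $\G_i$-measurable and, by invariance of $\mu$, $\Ex(g_i|\G_{i+1})=\Ex(g|\G_1)\circ T^i=0$. For $i<j<n$ we thus have $\Ex(g_ig_j|\G_{i+1})=g_j\Ex(g_i|\G_{i+1})=0$, and since $\G_n\subset\G_{i+1}$, also $\Ex(g_ig_j|\G_n)=0$. Therefore
\[
\eta^2\mu(A\cap B_n(y)\,|\,\G_n)\le\Ex(S^2|\G_n)=\frac1{n^2}\sum_{i=0}^{n-1}f(T^iy)^2\,\Ex(g_i^2|\G_n)\le\frac1n.\qedhere
\]
\end{proof}

\subsection{Gathering and separating}

\begin{definition}
Borel sets $A_1,\dots,A_m$, not necessarily distinct, are \emph{linked} if for some $n$ the functions $\mu(A_j|\G_n)$, $j=1,\dots,m$, are simultaneously positive on a set of positive measure.
\end{definition}

Linked sets have positive measure, a single set of positive measure is linked, and a linked list remains linked when its entries are repeated.

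\begin{lemma}\label{step}
Let $A_1,\dots,A_m$ be linked subsets of $A$ and let $0<\varepsilon\le1$. Then there are linked sets $A'_1,\dots,A'_m$ with $A'_j\subset A_j$ and $\diam(A'_j)\le\varepsilon$, and integers $n'>n>1/\varepsilon$, such that
$$
d_n(x,y)\ge\eta\quad\text{and}\quad d_{n'}(x,y)\le2\varepsilon\qquad\text{whenever }x\in A'_i,\ y\in A'_j,\ i\ne j.
$$
\end{lemma}

\begin{proof}
For some $n_0$ the function $\varphi=\min_j\mu(A_j|\G_{n_0})$ has a positive integral $w$. Fix an integer
$$
n>\max\Bigl\{n_0,\ N,\ \frac1\varepsilon,\ \frac m{\eta^2w}\Bigr\}.
$$
The function $\Ex(\varphi|\G_n)$ also has integral $w$, so the set $Z=\{\Ex(\varphi|\G_n)\ge w\}$ has positive measure. Since $\G_n\subset\G_{n_0}$, for every $j$ we have
\begin{equation}\label{room}
\mu(A_j|\G_n)\ge\Ex(\varphi|\G_n)\ge w\quad\text{on }Z.
\end{equation}

\emph{Gathering.} Take $\Q$ and $a$ from Lemma \ref{future}(i) and an integer $n'>(n+a)/\varepsilon$. For $i\ge n+a$ we have $T^{-i}\Q\subset\G_{i-a}\subset\G_n$, so the atoms of the partition $\Q^{[n+a,n'-1]}$ belong to $\G_n$. Choose an atom $D$ such that $Z_0=Z\cap D$ has positive measure. For all $x,y\in D$,
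\begin{equation}\label{close}
d_{n'}(x,y)\le\frac{n+a}{n'}+\varepsilon\le2\varepsilon.
\end{equation}

\emph{Separating.} For $j=1,\dots,m$ in turn we choose a set $A'_j\subset A_j\cap D$, a point $y_j\in A'_j$ and a set $Z_j\subset Z_{j-1}$ of positive measure. Suppose this has been done for the indices smaller than $j$, and let
$$
C=(A_j\cap D)\setminus\bigcup_{i<j}B_n(y_i).
$$
Because $D\in\G_n$, we have $\mu(A_j\cap D|\G_n)=\one_D\,\mu(A_j|\G_n)$. As $A_j\subset A$, Lemma \ref{ball} and \eqref{room} now give
$$
\mu(C|\G_n)\ge w-\frac{j-1}{\eta^2n}>0\quad\text{on }Z_0.
$$
By compactness of $X$, we can split $C$ into finitely many Borel pieces of diameter at most $\varepsilon$ in the metric $\dist$ and at most $\eta$ in the metric $d_n$. Their conditional measures add up to $\mu(C|\G_n)$. So for one of the pieces, which we call $A'_j$, the set
$$
Z_j=Z_{j-1}\cap\{\mu(A'_j|\G_n)>0\}
$$
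has positive measure. In particular $A'_j$ is nonempty, and we let $y_j$ be any of its points.

All the functions $\mu(A'_j|\G_n)$ are positive on $Z_m$, so the sets $A'_j$ are linked. They lie in $D$, so \eqref{close} applies to them. Finally, if $i<j$, $x\in A'_i$ and $y\in A'_j$, then $y\notin B_n(y_i)$, and
\[
d_n(x,y)\ge d_n(y_i,y)-d_n(y_i,x)>2\eta-\eta=\eta.\qedhere
\]
\end{proof}

\subsection{Verification of DC2}

We define, by induction on $k$, a linked list of sets $A_\kappa\subset A$ indexed by the binary words $\kappa$ of length $k$. For the empty word we take $A$. Given the list for length $k-1$, we write each entry $A_\kappa$ twice and apply Lemma~\ref{step} with $\varepsilon=1/k$. The two subsets of $A_\kappa$ obtained in this way are $A_{\kappa0}$ and $A_{\kappa1}$. The new sets have diameters at most $1/k$, and there are integers $n'_k>n_k>k$ such that
\begin{equation}\label{level}
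d_{n_k}(x,y)\ge\eta\quad\text{and}\quad d_{n'_k}(x,y)\le\frac2k
\end{equation}
whenever $x\in A_\kappa$, $y\in A_{\kappa'}$ and $\kappa\ne\kappa'$ are words of length $k$. By continuity, \eqref{level} holds also for $x\in\overline{A_\kappa}$ and $y\in\overline{A_{\kappa'}}$.

For $\omega\in\{0,1\}^{\mathbb N}$ the nonempty compact sets $\overline{A_{\omega_1\dots\omega_k}}$ decrease to a single point $x_\omega$. The bound on the diameters makes the map $\omega\mapsto x_\omega$ continuous. If $\omega\ne\omega'$, then the points $x=x_\omega$ and $y=x_{\omega'}$ satisfy \eqref{level} for all large $k$. In particular the map is injective, so its image $E$ is a Cantor set.

It remains to check Definition \ref{dc2} for such a pair $x,y$. Since $\diam(X)\le1$, for every $t>0$ we have
$$
t\,(1-\Phi_n(t))\le d_n(x,y)\le t+(1-\Phi_n(t)).
$$
By \eqref{level}, the left inequality gives $\Phi_{n'_k}(t)\to1$ for every $t>0$, and the right one gives $\Phi_{n_k}(\eta/2)\le1-\eta/2$ for all large $k$. Thus $E$ is DC2-scrambled, with $t_0=\delta=\eta/2$ for all pairs. This proves Theorem \ref{main}.\qed

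\section{Final remarks}

\begin{rem}
For any ergodic measure $\mu$ of positive entropy, the set $E$ can be found inside any Borel set $Y$ with $\mu(Y)>0$, and $\eta$ does not depend on $Y$. It suffices to take $N$ in Section \ref{balls} so large that $\mu(A\cap Y)>0$, and to start the induction from a compact subset of $A\cap Y$ of positive measure.
\end{rem}

\begin{rem}
In \cite{D2} a perfect scrambled set is extracted afterwards, by an argument of Oprocha based on Silver's theorem. Here it comes directly from the construction, because linked sets can be shrunk to any diameter. The papers \cite{DL} and \cite{HLY} contain further results, on a stronger variant of DC2 and on scrambled tuples in closures of stable sets, respectively. These are not part of Downarowicz's theorem and we do not reprove them.
\end{rem}

\end{document}
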